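\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator*{\Av}{Av}

\title{Permutations fixing a $k$-set: the whole range, and a complete asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $i(n,k)$ for the probability that a random permutation of $n$ points has an invariant set of size $k$, and $p(k)$ for its limit as $n\to\infty$. Green and Sawhney showed that $p(k)\sim f(\{\log_2k\})k^{-\delta}(\log k)^{-3/2}$, where $\delta\approx0.086$. We extend this to a complete asymptotic expansion in powers of $1/\log k$, and we give an asymptotic formula for $i(n,k)$ throughout the range $k\le n/2$. One consequence is that $i(2k,k)\sim(\log2)\,i(n,k)$ when $n/k\to2$ and $n-2k\to\infty$.

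The expansion also holds for Ewens permutations with parameter between $1/(2\log2)$ and $1/\log2$. For all parameters in this interval outside a discrete set, we prove that the periodic factor is not constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and setup}

\section{Introduction}

\subsection{Main results and history}
A permutation has an invariant set of size $k$ exactly when some of its cycle lengths add up to $k$. Let $i(n,k)$ be the proportion of such permutations in $\mathfrak S_n$, where $1\le k\le n/2$, and let $p(k)=\lim_{n\to\infty}i(n,k)$. Estimating these quantities is the permutation analogue of the multiplication table problem.

{\L}uczak and Pyber \cite{LP} bounded $i(n,k)$ by a negative power of $k$, and Pemantle, Peres and Rivin \cite{PPR} found the correct power for $p(k)$. Eberhard, Ford and Green \cite{EFG}, adapting the work of Ford \cite{Ford} on divisors, proved that
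\begin{equation}\label{efg}
i(n,k)\asymp k^{-\delta}(1+\log k)^{-3/2}\qquad(1\le k\le n/2),\qquad \delta=1-\frac{1+\log\log2}{\log2}.
\end{equation}
Green and Sawhney \cite[Theorem 1.1]{GS} then found a smooth positive function $f$ on $\R/\Z$ such that
\begin{equation}\label{gs}
p(k)=(1+o(1))f(\{\log_2k\})k^{-\delta}(\log k)^{-3/2},
\end{equation}
and they conjectured that $f$ is not constant. Their theorem gives no rate of convergence, and it concerns only the limit $n\to\infty$. Our first two theorems remove these limitations.

\begin{theorem}\label{thm-exp}
There are continuous functions $f_0=f,f_1,f_2,\dots$ on $\R/\Z$ such that, for every $J\ge1$ and $k\ge2$,
\[
p(k)=k^{-\delta}(\log k)^{-3/2}\Big(\sum_{j=0}^{J-1}\frac{f_j(\{\log_2k\})}{(\log k)^j}+O_J\big((\log k)^{-J}\big)\Big).
\]
An expansion of the same form holds for $i(2k,k)$. For each $\eps>0$ one also holds for $i(n,k)$, uniformly for $k\le(\frac12-\eps)n$, with coefficient functions that depend on $k/n$ and are bounded in terms of $j$ and $\eps$.
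\end{theorem}

In particular, the $o(1)$ in \eqref{gs} is $O(1/\log k)$. To state the second theorem, put $c=-\log_2\log2$ and
\begin{equation}\label{gdef}
g(z)=\sum_{m\in\Z}2^{-c(m-z)}\big(1-e^{-2^{m-z}}\big).
\end{equation}
This is the smooth periodic function which appears in \cite{GS}.

\begin{theorem}\label{thm-unif}
Uniformly for $3\le k\le n/2$,
\[
i(n,k)=\Big(f_{k/n,\,n-2k}(\{\log_2k\})+O\Big(\frac{(\log\log k)^{O(1)}}{\sqrt{\log k}}\Big)\Big)k^{-\delta}(\log k)^{-3/2}.
\]
Here, for $0\le\alpha\le\frac12$ and $h\in\{0,1,\dots,\infty\}$,
\[
f_{\alpha,h}=(2/\pi)^{1/2}(\log2)^{3/2}e^{\gamma(\frac1{\log2}-1)}\,g*\mu_\alpha*\mu'_h,
\]
where $\mu_\alpha$ and $\mu_h'$ are the positive measures on $\R/\Z$ defined in \eqref{mudef} and \eqref{mupdef}. We have $f_{\alpha,h}\asymp1$ uniformly, and $f_{0,\infty}=f$.
\end{theorem}

Thus the leading term depends on the difference $n-2k$ as well as on the ratio $k/n$. In one case the effect can be evaluated exactly.

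\begin{corollary}\label{cor}
Let $k\to\infty$. If $n/k\to\infty$ then $i(n,k)\sim p(k)$. If $n/k\to2$ and $n-2k\to\infty$ then
\[
i(2k,k)/i(n,k)\to\log2.
\]
\end{corollary}

Our last result concerns the Ewens measure, which weights a permutation by $\theta$ to the power of its number of cycles. Let $p_\theta(k)$ be the corresponding limit, so that $p_1(k)=p(k)$. For $\frac1{2\log2}<\theta<\frac1{\log2}$ put
\begin{equation}\label{cdelta}
c=-\log_2(\theta\log2)\in(0,1),\qquad\delta=c+\theta-\frac1{\log2}.
\end{equation}
These agree with the earlier definitions when $\theta=1$.

\begin{theorem}\label{thm-ewens}
For $\frac1{2\log2}<\theta<\frac1{\log2}$, the probability $p_\theta(k)$ has an expansion as in Theorem \ref{thm-exp}, with $\delta$ given by \eqref{cdelta} and with a smooth positive leading coefficient $f^{(\theta)}$. The set of $\theta$ for which $f^{(\theta)}$ is constant has no accumulation point in this open interval.
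\end{theorem}

We add some comments on these statements.
\begin{enumerate}
\item We have not been able to decide whether $\theta=1$ lies in the exceptional set of Theorem \ref{thm-ewens}. The conjecture of Green and Sawhney therefore remains open.
\item For $\theta=1$ it is shown in \cite{GS} that $\max g/\min g<1+2\cdot10^{-7}$. Every $f_{\alpha,h}$ inherits this bound.
\item Burnette \cite{Bur} recently determined the order of magnitude of the Ewens analogue of $i(n,k)$ for all $\theta>0$. He also obtained an asymptotic formula for $\theta<1/(2\log2)$, where there is no periodic factor. The dependence on $n-2k$ already appears in his formula, with $\frac12$ in place of our $\log2$.
\item The proofs are independent of \eqref{gs}, which is used only to identify our leading coefficient with $f$. We use \eqref{efg} only to show that the leading coefficients do not vanish.
\end{enumerate}

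\subsection{The $\varrho$ statistics and the measures $\mu_\alpha$}
Let $\Pi$ be a Poisson process on $(0,1]$ of intensity $dy/(y\log2)$. For an integer $t\ge0$ let $\Pi_t=\Pi\cap(2^{-t},1]$ and $\beta(t)=|\Pi_t|-t$. Write $\sigma_t$ for the sum of the points of $\Pi_t$, and $\nu_t$ for the law of the sum of a uniformly chosen subset of $\Pi_t$. Given $x\in[1,\infty]$, put
\[
\varrho_t=2^t\nu_t\big((1-2^{-t},1]\big)+2^t\nu_t\big((x-2^{-t},x]\big),
\]
the second term being zero if $x=\infty$. A \emph{weight} is a function $W:[0,\infty)\to[0,\infty)$ whose supremum and total variation are $O(1)$. Define
\[
U_t(\phi)=\E\,\beta(t)^+W(\sigma_t)\phi(\varrho_t).
\]

Let $\omega$ be Buchstab's function, given by $u\omega(u)=1+\int_1^{\max(1,u-1)}\omega$ for $u\ge1$. It has bounded variation and tends to $e^{-\gamma}$ \cite[Chapter III.6]{Ten}. Put $W_0=1$, and for $0<\alpha\le\frac12$ put
\[
W_\alpha(s)=\begin{cases}e^\gamma\omega(\alpha^{-1}-s),&0\le s<\alpha^{-1}-1,\\ e^\gamma\alpha,&\alpha^{-1}-1\le s<\alpha^{-1},\\0,&s\ge\alpha^{-1}.\end{cases}
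\]
For a Lipschitz function $\psi$ on $\R/\Z$ let $\phi_\psi(y)=y^c\psi(\log_2y)$, with $\phi_\psi(0)=0$. Taking $x=\alpha^{-1}-1$ and $W=W_\alpha$, we define
\begin{equation}\label{mudef}
\int\psi\,d\mu_\alpha=\lim_{t\to\infty}U_t(\phi_\psi).
\end{equation}

\subsection{The $\tau$ statistics and the measures $\mu_h'$}
Let $\upsilon_j=\exp(\sum_{l\le j}1/l-\gamma)$ for $j\ge0$, so that $j<\upsilon_j<j+1$. We \emph{round} a point of $(\upsilon_{j-1},\upsilon_j]$ to the integer $j$; this moves it by less than $1$. Take a Poisson process of intensity $dy/(y\log2)$ on $(e^{-\gamma},\infty)$. For real $u\ge0$, let $\Xi_u$ be the multiset obtained by rounding its points up to $e^{-\gamma}2^u$, and let $\beta'(u)=u-|\Xi_u|$.

For a multiset $S$, write $\Sigma(S)$ for its set of subset sums and $\sigma(S)$ for its total. Given $h$, put
\[
\tau(S)=2^{-|S|-1}|\Sigma(S\cup\{h\})|.
\]
When $h=\infty$ we use the value $2^{-|S|}|\Sigma(S)|$, which $\tau(S)$ takes for all $h>\sigma(S)$. Let $\tau_u=\tau(\Xi_u)$ and $V_u(\phi)=\E\,\beta'(u)^+\phi(\tau_u)$. We define
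\begin{equation}\label{mupdef}
\int\psi\,d\mu'_h=\lim_{u\to\infty}V_u(\phi_\psi).
\end{equation}
The limits in \eqref{mudef} and \eqref{mupdef} exist by Proposition \ref{conv}.

\subsection{Sources of the method}
The change of measure, the two walks, the statistics $\varrho$ and $\tau$, and the plan of proving a Poisson law by inclusion--exclusion all come from \cite{GS}. The importance of walks which stay almost positive goes back to Ford \cite{Ford}. For the rounding device see also \cite{ABT2}.

Our Poisson approximation is proved differently. It is modelled on the theorem of Erd\H{o}s and Hall \cite{EH} on subset sums in finite abelian groups, and it replaces the local limit theorem and the jump steps of \cite{GS} by a translation argument. Its error term is small enough, and its hypotheses weak enough, to allow the shortening of excursions which gives Theorem \ref{thm-exp}.

\subsection{Notation}
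The number $c\in(0,1)$ is fixed, and $g$ is given by \eqref{gdef} with this $c$. Implied constants may depend on $c$, but are uniform on compact subsets of $(0,1)$. They do not depend on $x$, $h$ or the weight $W$. We write $\Omega(X)$ for a quantity which is at least a positive constant times $X$, and $\Av$ for an average. The case $x=h=\infty$ is covered by regarding $x$ and $h$ as arbitrarily large.

Throughout, $M$ is a sufficiently large integer and
\[
\ell=M^2,\qquad d=M^7,\qquad L=M^{10},\qquad H=M^{12}.
\]
Whenever $M$ is in use, all walks have length $O(e^{\sqrt M})$. A quantity is \emph{negligible} if it is $O(e^{-\Omega(M)})$.

\section{Heuristic explanation}

After a change of measure there is, on average, one cycle length in each dyadic range. The walk $\beta$ records the surplus of cycles as we descend from the scale $k$. If $\beta$ becomes very negative then $k$ is unlikely to be a subset sum. A relevant walk therefore spends almost all its time in long excursions above a moderate height $H$. We call these \emph{arches}.

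Cut the cycle lengths at any one long arch. The longer ones produce subset sums which are evenly spread near $k$, with density proportional to $\varrho$. The shorter ones produce a proportion $\tau$ of distinct sums. The lengths inside the arch mix the two, so the chance of hitting $k$ is close to $1-e^{-\lambda}$, with $\lambda$ proportional to $\varrho\tau$. This is Proposition \ref{paradigm}, and applying it to the central arch gives Theorem \ref{thm-unif}.

The quantity $\lambda$ does not depend on the arch itself, not even on its length. So we may shrink all the long arches, one at a time, without changing the probability appreciably. What remains is a short path, and $k$ enters only through the number of ways of restoring the arches. These are counted by an explicit generating function with a square-root singularity, which gives Theorem \ref{thm-exp}.

\section{Changing measure}

\subsection{The Poisson model}
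Let $K$ be a large real number, $x\in[1,\infty]$ and $W$ a weight. Put
\[
T=\log_2(e^\gamma K),\qquad k_1=\lfloor K\rfloor,\qquad k_2=\lfloor xk_1\rfloor,\qquad h=k_2-k_1.
\]
Let $\A=\Xi_T$ and $D=|\A|-T$. Let $\mathcal H$ be the event that $\Sigma(\A)$ contains $k_1$ or $k_2$. All our theorems are statements about
\[
\Phi=\E\,2^{-cD}W(\sigma(\A)/K)1_{\mathcal H}.
\]

\begin{proposition}\label{change}
Let $K=k$, and let $c,\delta$ be as in \eqref{cdelta}. With $x=\infty$ and $W=1$ we have
\[
p_\theta(k)=(e^\gamma k)^{-\delta}\Phi+O(1/k).
\]
With $\theta=1$, $\alpha=k/n$, $x=\alpha^{-1}-1$ and $W=W_\alpha$, the same formula holds for $i(n,k)$.
\end{proposition}

\begin{proof}
Let $\A_0$ be the multiset in which each $j\le k$ has an independent $\Pois(\theta/j)$ multiplicity. Then $p_\theta(k)=\Pp(k\in\Sigma(\A_0))$, by the Poisson limit theorem for cycle counts \cite{ABT1}. We claim that, for $\theta=1$,
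\begin{equation}\label{two}
i(n,k)=\E\,W_\alpha(\sigma(\A_0)/k)\,1\big(\Sigma(\A_0)\cap\{k,n-k\}\ne\emptyset\big)+O(1/k).
\end{equation}

Let $P(m)$ be the proportion of $\mathfrak S_m$ with no cycle of length at most $k$. We set $P(0)=1$, and $P(m)=0$ for $m<0$. Considering the cycle through a given point shows that $mP(m)=1+\sum_{k<j<m-k}P(j)$ for $m>k$. Since $\omega$ has bounded variation, the differences $e(m)=kP(m)-\omega(m/k)$ satisfy
\[
me(m)=\sum_{k<j<m-k}e(j)+O(1).
\]
By induction $e(m)\ll1/k$ for all $m>k$.

Write $\sigma=\sigma(\A_0)$. Cauchy's formula for the sizes of conjugacy classes gives
\[
i(n,k)=e^\gamma\upsilon_k\,\E\,P(n-\sigma)1\big(k\in\Sigma(\A_0)\big).
\]
Only $\sigma<n-k$ and $\sigma=n$ contribute. When $\sigma<n-k$ we cannot have $n-k\in\Sigma(\A_0)$, so these terms give the part of \eqref{two} with $\sigma<n-k$.

When $\sigma=n$, write $1=n^{-1}\sum_{a\in\A_0}a$ and remove the element $a$. These terms then contribute
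\[
\frac{e^\gamma\upsilon_k}n\sum_{a\le k}\Pp\big(\sigma=n-a,\ k\in\Sigma(\A_0\cup\{a\})\big).
\]
If $\sigma=n-a$, then taking complements shows that $k-a\in\Sigma(\A_0)$ if and only if $n-k\in\Sigma(\A_0)$. We obtain the part of \eqref{two} with $n-k\le\sigma<n$, and the claim follows.

The multiset $\A_0$ is the rounding of a Poisson process of intensity $\theta\,dy/y$ on $(e^{-\gamma},\upsilon_k]$. Replacing $\upsilon_k$ by $k$ changes it with probability $O(1/k)$. The density of the resulting process with respect to that of intensity $dy/(y\log2)$ is
\[
(\theta\log2)^{|\A|}e^{(1-\theta\log2)T}=2^{-cD}2^{-\delta T}.
\]
Since $2^T=e^\gamma k$, this completes the proof.
\end{proof}

As $\delta<1$, the error $O(1/k)$ will never matter.

\subsection{Sampling using walks}
Write $T=N+\xi$ with $N\in\Z$ and $\xi\in[1,3]$. We deliberately allow more than one such representation. For $1\le t\le N$, \emph{block} $t$ is the interval $(K2^{-t},K2^{1-t}]$, and block $N+1$ is $(e^{-\gamma},K2^{-N}]$. The number $b_t$ of points in block $t$ is $\Pois(1)$, except that $b_{N+1}$ is $\Pois(\xi)$. We call $\bb=(b_1,\dots,b_{N+1})$ the \emph{path}.

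We identify the points in the first $t$ blocks, divided by $K$, with $\Pi_t$. Then
\[
\beta(t)=\sum_{s\le t}(b_s-1)=D+\beta'(T-t)\qquad(0\le t\le N).
\]
We list the points block by block, in random order within each block. Given the path they are independent. A point of $\Pi$ in block $t$ has density $O(2^t)$. The corresponding element $a$ of $\A$ satisfies
\begin{equation}\label{anti}
a\ll K2^{-t},\qquad\max_z\Pp(a=z)\le\sum_z|\Pp(a=z+1)-\Pp(a=z)|\ll2^t/K.
\end{equation}

Suppose that all the counts are less than $R$. There is a $t_0=\log_2R+O(1)$ such that the blocks after $t_0$ have total less than $K/4$, both before and after rounding. Points in the first $t_0$ blocks are called \emph{leading}. A leading point of $\Pi$ has density $O(R)$, and a leading element of $\A$ has point probabilities $O(R/K)$. Every subset with sum at least $K/4$ contains a leading element.

\begin{lemma}\label{first}
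Condition on the counts, and suppose that they are all less than $R$. Then:
\begin{enumerate}
\item $\Pp(\mathcal H)\ll R^22^{\min\beta}$, where $\min\beta=\min_{0\le s\le N}\beta(s)$;
\item $\E\nu_t(I)\ll R|I|$ for every interval $I\subset[\frac14,\infty)$, and so $\E\varrho_t\ll R$;
\item $\E\varrho_t^c\ll R^22^{(1-c)\min_{s\le t}\beta(s)}$;
\item $\tau_u\ll R2^{\beta'(\xi+j)}$ for each integer $j\ge0$ with $\xi+j\le u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $s$ be a time at which the minimum is attained. If $s\le t_0$ then $\beta(s)\ge-t_0$ and the bound is trivial. Otherwise, $\mathcal H$ requires that one of the $2^{s+\beta(s)}$ subsets of the first $s$ blocks contains a leading element and has sum within $O(RK2^{-s})$ of $k_1$ or $k_2$. Revealing everything except that element, we see that each subset does so with probability $O(R^22^{-s})$.

Revealing everything except one leading point also gives (2). The proof of (1) shows that $\Pp(\varrho_t\ne0)\ll R^22^{\min_{s\le t}\beta(s)}$, and (3) follows from this, (2) and H\"older's inequality.

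For (4), adjoining an element to $S$ cannot increase $\tau(S)$. Moreover $\tau(S)\le2^{-|S|}(1+\sigma(S))$ and $\sigma(\Xi_{\xi+j})\ll R2^j$.
\end{proof}

Put $\Psi(\bb)=2^{-cD}\E\big(W(\sigma(\A)/K)1_{\mathcal H}\mid\bb\big)$, so that $\Phi=\E\Psi(\bb)$. Since $D\ge\min\beta-3$, Lemma \ref{first}(1) gives
\begin{equation}\label{psibound}
\Psi(\bb)\ll R^2\min\big(2^{-cD},2^{(1-c)\min\beta}\big)\ll R^2,\qquad R=1+\max_tb_t.
\end{equation}
A path is \emph{good} if all its counts are at most $M$, $\min\beta\ge-M$ and $\beta(N)\le M$. This notion does not depend on $\xi$, and a good path has $|D|\le2M$. By \eqref{psibound} and the Poisson tail bound, the paths which are not good contribute negligibly to $\Phi$. So do the paths with $|D|>M/2$.

An \emph{arch} of length $m\ge2$ is an interval $[i,i+m]\subset[0,N]$ such that
\[
\beta(i)\le H,\qquad\beta(t)>H\quad(i<t<i+m),\qquad\beta(i+m)=H.
\]
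Its \emph{depth} is $H-\beta(i)$, and it is \emph{long} if $m\ge H$. The walk descends by at most one at each step, so every maximal stretch of a good path above $H$ is the interior of an arch. The arches of a good path have depth at most $M$.

\section{The random variables $\varrho$ and $\tau$}

In this section we show that $\varrho$ and $\tau$ hardly change while the walk is high. All expectations are conditional on the counts, which we assume to be at most $M$.

\begin{lemma}\label{flat}
Suppose that $\min_{s\le i}\beta(s)\ge-M$ and $\beta(i)\ge H/2$. Let $I,I'\subset[\frac14,\infty)$ be intervals of length at least $2^{-i-L}$, whose union has diameter at most $2^{-i+L}$. Then
\[
\E\Big|\frac{\nu_i(I)}{|I|}-\frac{\nu_i(I')}{|I'|}\Big|\ll2^{-L}.
\]
\end{lemma}

\begin{proof}
The hypotheses imply that $i\ge H/2M\ge4L$ and $\beta(i-3L)\ge H/4$. Let $y_1,y_2,\dots$ be the points of $\Pi_i$, and let $\nu^{(j)}$ be the law of a random subset sum of the points after $y_j$. Put
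\[
\chi=1_I/|I|-1_{I'}/|I'|,\qquad\chi_j(y)=\int\chi(y+z)\,d\nu^{(j)}(z).
\]
Classifying subsets by their first point gives $\int\chi\,d\nu_i=\sum_j2^{-j}\chi_j(y_j)$, where only leading points contribute. The point $y_j$ is independent of $\chi_j$, so
\begin{equation}\label{flat1}
\E\Big|\int\chi\,d\nu_i\Big|\ll M\sum_j2^{-j}\big(\E\|\chi_j\|_2^2\big)^{1/2}.
\end{equation}
By Plancherel's theorem,
\[
\E\|\chi_j\|_2^2=\int|\hat\chi(\zeta)|^2\prod_{l>j}\E\cos^2(\pi\zeta y_l)\,d\zeta.
\]
Integration by parts shows that a point $y$ in block $s$ has $\E\cos^2(\pi\zeta y)=\frac12(1+O(2^s/|\zeta|))$. If $|\zeta|\ge2^t$ with $0\le t\le i$, we apply this to the points in the first $t$ blocks. The product is then at most $2^{j-t-\beta(t)+O(M)}$.

We also have $|\hat\chi(\zeta)|\ll|\zeta|2^{L-i}$ and $\|\chi\|_2^2\ll2^{i+L}$. Use the first bound for $|\zeta|\le2^{i-3L}$, splitting dyadically, and use the second for the remaining $\zeta$. This gives
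\[
\E\|\chi_j\|_2^2\ll2^{j+O(M)}\Big(\sum_{0\le t\le i-3L}2^{2(t+L-i)}+2^{4L-H/4}\Big)\ll2^{j+O(M)-4L}.
\]
Now substitute in \eqref{flat1}.
\end{proof}

\begin{lemma}\label{freeze}
We have the following estimates.
\begin{enumerate}
\item If $\min_{s\le i}\beta(s)\ge-M$ and $\beta(s)\ge H/2$ for $i\le s<t$, then $\E|\varrho_t-\varrho_i|\ll2^{-L/2}$.
\item Suppose that $\beta(i)\ge H/2$ and that there is a leading point. If $\sigma'$ is a random variable with $|\sigma'-\sigma_i|\ll M2^{-i}$, then $\E|W(\sigma')-W(\sigma_i)|\ll2^{-L}$.
\item If $\beta'(\xi+s)\ge H/2$ for $j\le s<t$, then $\E|\tau_{\xi+j}-\tau_{\xi+t}|\ll2^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the two terms of $\varrho_{s+1}$ is an average, over the subsets of block $s+1$, of ratios $\nu_s(I)/|I|$. Here $|I|=2^{-s-1}$, and $I$ lies within $O(M2^{-s})$ of $1$ or of $x$. Lemma \ref{flat} gives $\E|\varrho_{s+1}-\varrho_s|\ll2^{-L}$, and (1) follows on summing over $s$.

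In (2), the difference is at most the variation of $W$ on an interval of length $O(M2^{-i})$ about $\sigma_i$. Since $\sigma_i$ has density $O(M)$, its expectation is $O(M^22^{-i})$. This suffices because $i\ge H/2M$.

For (3), let $S$ be a multiset, let $Y=\Sigma(S\cup\{h\})$, and let $a$ be an independent random integer. Then
\[
\E\big(\tau(S)-\tau(S\cup\{a\})\big)=2^{-|S|-2}\,\E|Y\cap(Y+a)|\le2^{|S|}\max_z\Pp(a=z).
\]
An element of $\Xi_{\xi+s+1}\setminus\Xi_{\xi+s}$ has point probabilities $O(2^{-s})$, and is adjoined to a multiset of size at most $\xi+s-H/2+M$. Each element therefore costs $O(2^{M-H/2})$. Summing over the elements gives (3).
\end{proof}

\part{The Poisson paradigm}

\section{Inclusion--exclusion}

\subsection{Subset sums and a fixed set}
We begin with a statement about an arbitrary set of integers.

\begin{lemma}\label{cube}
Let $X\ge2^{H/2}$. Let $a=(a_1,\dots,a_d)$ have independent non-negative integer entries, with $\sum_ja_j\le M^2X$ and
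\begin{equation}\label{smooth}
\sum_z|\Pp(a_j=z+1)-\Pp(a_j=z)|\ll2^j/X.
\end{equation}
Put $Q=\lceil2^{1-L}X\rceil$. Call the sets $\Z\cap[lQ,(l+1)Q)$, $l\in\Z$, \emph{cells}, and let $\mathcal J$ be the set of cells which meet $[0,M^2X]$. Then, for every $E\subset\Z$ and $\lambda\ge0$,
\[
\Pp\big(\eps\cdot a\in E\text{ for some nonzero }\eps\in\{0,1\}^d\big)=1-e^{-\lambda}+O\Big(e^{-\Omega(M^2)}+M^9\Av_{J\in\mathcal J}\Big|\frac{2^d|E\cap J|}Q-\lambda\Big|\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: making $E$ regular.} If $j$ is the first index with $\eps_j=1$, then $\eps\cdot a$ has point probabilities $O(2^j/X)$. Hence a given integer is a nonempty subset sum with probability $O(d2^d/X)$.

Suppose that $\lambda\le\ell/100$. Add or delete as few points as possible so that $E$ has exactly $\lfloor\lambda2^{-d}Q\rfloor$ points in every cell. By the previous paragraph, this changes the probability by no more than the stated error. If $\lambda>\ell/100$ then only a lower bound is needed, and we do the same with $\ell/100$ in place of $\lambda$. In that case deletions are free, and the additions are bounded as before.

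We may therefore assume that $\lambda\le\ell/100$ and that $E$ is regular in this sense. Put $Q'=\lfloor2^{-L/2}X\rfloor$. Then $E$ has density $\lambda2^{-d}+O(2^{-L/2})$ in any interval of at least $Q'$ integers.

Let $Z$ be the number of nonzero $\eps$ with $\eps\cdot a\in E$. We shall prove that
\begin{equation}\label{moments}
\E\,Z(Z-1)\cdots(Z-r+1)=\lambda^r+O(2^{-d/4})\qquad(1\le r\le\ell).
\end{equation}
The Bonferroni inequalities then give $\Pp(Z=0)=e^{-\lambda}+O(\lambda^\ell/\ell!+2^{-d/4})$, which is enough because $\lambda^\ell/\ell!\le(e/100)^\ell$. The left side of \eqref{moments} is the sum of $\Pp(\mathcal Ea\in E^r)$ over the $r\times d$ matrices $\mathcal E$ with entries in $\{0,1\}$ and distinct nonzero rows.

\medskip
\emph{Step 2: matrices of rank $r$.} Suppose that $\mathcal E$ has rank $r$, and choose an $r\times r$ submatrix with determinant $\Delta\ne0$. Then $|\Delta|\le r!$, and the columns of the submatrix generate a group containing $\Delta\Z^r$. Put $\Delta'=1$ if $\mathcal E\Z^d=\Z^r$, and $\Delta'=|\Delta|$ otherwise.

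For each standard basis vector $e_i$ there is some $v_i\in\Z^d$ with $\mathcal Ev_i=\Delta'e_i$. We may reduce the coordinates of $v_i$ outside the submatrix modulo $\Delta$, and adjust the others. Cramer's rule then gives $\|v_i\|_\infty\le(d+1)(r!)^2\le2^d$.

Let $\mathbf u$ be uniform on $\{1,\dots,Q'\}^r$ and independent of $a$. By \eqref{smooth}, the total variation distance between $a$ and $a+\sum_i\mathbf u_iv_i$ is $O(\ell4^dQ'/X)=O(2^{-L/3})$. Hence
\[
\Pp(\mathcal Ea\in E^r)=\Pp(\mathcal Ea+\Delta'\mathbf u\in E^r)+O(2^{-L/3}).
\]
Given $a$, the coordinates on the right are independent. It follows that
\begin{equation}\label{onto}
\Pp(\mathcal Ea\in E^r)=(\lambda2^{-d})^r+O(2^{-L/3})\qquad\text{if }\mathcal E\Z^d=\Z^r.
\end{equation}
For any $\mathcal E$ of rank $r$, the $i$th coordinate ranges over part of an interval of length $\Delta'Q'$, and so
\begin{equation}\label{crude}
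\Pp(\mathcal Ea\in E^r)\ll(r!\,\ell2^{-d})^r+2^{-L/3}\ll2^{\ell^3-dr}.
\end{equation}

\medskip
\emph{Step 3: counting matrices.} Over any field, a subspace of dimension $j$ contains at most $2^j$ vectors with entries in $\{0,1\}$, since some $j$ coordinates determine the rest. Exposing the rows in turn, we find that the proportion of matrices with dependent rows modulo a given prime is at most $2^{r-d}$.

If $\mathcal E\Z^d\ne\Z^r$, then the rows are dependent modulo $2$ or modulo a prime dividing $\Delta$. The proportion of such matrices is therefore $O(\ell!\,2^{\ell-d})$. By \eqref{onto} and \eqref{crude}, the matrices of rank $r$ contribute $\lambda^r+O(2^{-d/2})$ to \eqref{moments}.

It remains to consider matrices of rank $r'<r$. Here we argue as in \cite[Section 9]{GS}. Choose $r'$ rows forming a basis, in at most $2^\ell$ ways. Any other row is a combination of them with at least two nonzero coefficients, because the rows are distinct and nonzero. The coefficient vector solves a nonsingular $r'\times r'$ system with data in $\{0,1\}$, so there are $2^{O(\ell^2)}$ possibilities for it.

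If $s$ and $s'$ are nonzero then $\{0,s,s',s+s'\}$ has at least three elements. So for a given coefficient vector, at most three quarters of the possible columns of the basis give a value in $\{0,1\}$. Given the basis, each remaining row can be chosen in at most $2^{r'}$ ways. There are thus at most $2^{O(\ell^2)}(3/4)^d2^{dr'}$ matrices of rank $r'$. Applying \eqref{crude} to the basis rows, we see that they contribute $O(2^{-d/3})$. This proves \eqref{moments}.
\end{proof}

\subsection{Cutting at an arch}
Define
\[
\Lambda_D(y)=2^{-cD}\big(1-\exp(-e^\gamma2^Dy)\big).
\]
Since $\min(1,z)\le z^c$, we have $|\Lambda_D(y)-\Lambda_D(y')|\ll|y-y'|^c$, uniformly in $D$. The following is the central estimate of the paper.

\begin{proposition}\label{paradigm}
Let $[i,i+m]$ be a long arch of a good path $\bb$, and let $u=T-i-m$. Then
\[
\Psi(\bb)=\E\big(W(\sigma_i)\Lambda_D(\varrho_i\tau_u)\mid\bb\big)+O\big(e^{-\Omega(M^2)}\big).
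\]
\end{proposition}

\begin{proof}
We condition on $\bb$ throughout. Factors $2^{O(M)}$, such as $2^{\pm D}$, are absorbed by the error term. We may assume that there is a leading point, since otherwise $\Psi(\bb)$ and $\varrho_i$ both vanish.

Split $\A$ into three parts. The part $\A^+$ consists of the $n_+$ elements in the first $i$ blocks, and we write $a^+$ for their vector. The part $\mathbf B$ consists of the next $d$ elements, and $\A^-$ is the rest.

Put $X=K2^{-i}\gg2^H$. Since $\beta(i+j)\ge\beta(i)$ for $j\le d$, the $j$th element of $\mathbf B$ lies in a block with index at most $i+j$. By \eqref{anti}, $\mathbf B$ satisfies the hypotheses of Lemma \ref{cube}. We use the notation $Q$ and $\mathcal J$ from that lemma. Note that $i\ge H/2M$, so that $M^2X$ is much smaller than $K$.

Let
\[
S_1=k_1-\Sigma(\A^-),\qquad S_2=k_2-\Sigma(\A^-),\qquad S=S_1\cup S_2.
\]
Then $|S|=2^{|\A^-|+1}\tau(\A^-)$. Since $2^{|\A|}=e^\gamma2^DK$, we have
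\begin{equation}\label{size}
2^{n_++d}|S|/K=2e^\gamma2^D\tau(\A^-)\le2^{O(M)}.
\end{equation}
Define
\[
F(z)=\#\{\eps\in\{0,1\}^{n_+}:\eps\cdot a^++z\in S\},\qquad E=\{z:F(z)>0\}.
\]
Then $\mathcal H$ is the event that $\Sigma(\mathbf B)$ meets $E$. We shall apply Lemma \ref{cube}, conditionally on all points outside $\mathbf B$, with
\[
\lambda=e^\gamma2^D\varrho_i\tau(\A^-).
\]
For the next two estimates we fix $\A^-$ and average over the first $i$ blocks.

\medskip
\emph{The mean of $F$ on a cell.} Write $\varrho_i=\varrho'+\varrho''$ for the two terms in the definition of $\varrho_i$. Let $J\in\mathcal J$ and $s\in S_1$. Rounding moves a subset sum by at most $n_+\le MN\le2^{-L}Q$. So the number of $\eps$ with $\eps\cdot a^+\in s-J$ lies between $2^{n_+}\nu_i(I^-)$ and $2^{n_+}\nu_i(I^+)$, where $I^\pm$ are intervals of length $(1+O(2^{-L}))Q/K$ within $O(M^22^{-i})$ of $1$.

By Lemmas \ref{flat} and \ref{first}(2), this number is $2^{n_+}(Q/K)(\varrho'+\mathbf e)$, where $\E|\mathbf e|\ll M2^{-L}$. For $s\in S_2$ the same holds with $\varrho''$ in place of $\varrho'$. Here we may assume that $x\le10M$, as otherwise the number and $\varrho''$ are both zero.

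For $s\in S_1\cap S_2$ both estimates are valid, and we use their average. Since $|S_1|=|S_2|$, the main terms add up to $2^{n_+}(Q/K)|S|\varrho_i/2$. By \eqref{size},
\begin{equation}\label{mean}
\E\Big|\frac{2^d}Q\sum_{z\in J}F(z)-\lambda\Big|\ll2^{O(M)-L}.
\end{equation}

\medskip
\emph{Multiplicities.} Let $z\in J\in\mathcal J$ and $s,s'\in S$. Suppose that $\eps\ne\eps'$, $\eps\cdot a^+=s-z$ and $\eps'\cdot a^+=s'-z$. Then both subsets contain leading elements.

Consider the matrix with rows $\eps$ and $\eps'$. Its first nonzero column corresponds to a leading element. Let $j$ be the index of the first nonzero column different from that one; it exists because the rows are distinct and nonzero. These two columns are linearly independent. The $j$th element lies in a block $t$ with $j>t-1+\beta(t-1)$, so $t\le j+M$.

Revealing all the other elements, we see that the two equations hold with probability $O(M2^{j+M}/K^2)$. There are $O(2^{2n_+-j})$ pairs $(\eps,\eps')$ with a given $j$. Summing over $j$, $s$ and $s'$ and using \eqref{size}, we obtain
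\begin{equation}\label{mult}
\E\,F(z)(F(z)-1)\le2^{O(M)-2d}.
\end{equation}
Using a single leading element, we get in the same way $\Pp(0\in E)\le\E F(0)\le2^{O(M)-d}$. So the empty subset of $\mathbf B$ may be ignored.

\medskip
\emph{Conclusion.} We have $|1_E-F|\le F(F-1)$. Lemma \ref{cube}, \eqref{mean} and \eqref{mult} therefore show that the conditional probability of $\mathcal H$ differs from $1-e^{-\lambda}$ by $O(e^{-\Omega(M^2)})$ in expectation.

Next, $\Xi_u\subset\A^-\subset\Xi_{T-i}$, and $\beta'=\beta-D\ge H/2$ along the arch. By Lemma \ref{freeze}(3), $\E|\tau(\A^-)-\tau_u|\ll2^{-L}$. As $\varrho_i$ is independent of this difference and $\E\varrho_i\ll M$, we may replace $\tau(\A^-)$ by $\tau_u$ in $\lambda$.

Finally $|\sigma(\A)/K-\sigma_i|\ll M2^{-i}$. By Lemma \ref{freeze}(2) we may replace the weight by $W(\sigma_i)$, which does not depend on $\mathbf B$. This gives the result.
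\end{proof}

\part{Putting everything together}

\section{Random walks and the limiting measures}

\subsection{Properties of random walks}
Consider a walk started at $0$, with steps $\Pois(1)-1$ or $1-\Pois(1)$, and let $Y,t\ge1$. Then
\begin{align}
\Pp(\text{the walk stays}\ge-Y\text{ for }t\text{ steps})&\ll Yt^{-1/2},\label{rw1}\\
\Pp(\text{it does so and ends at }y)&\ll Y^2t^{-3/2}\qquad(|y|\le Y).\label{rw2}
\end{align}
The first bound is classical; see \cite[Lemma 3.3]{PP} or \cite[Proposition 8.1]{GS}. For the second, apply \eqref{rw1} to the first third of the walk and to the reversed last third. Then use the bound $O(t^{-1/2})$ for the point probabilities of the middle third.

By the ballot theorem \cite{Tak}, a walk with steps $\Pois(1)-1$ first reaches $-y$ at time $m$ with probability
\[
q_y(m)=\frac ym\Pp(\Pois(m)=m-y)=\frac{y}{\sqrt{2\pi}}m^{-3/2}\big(1+O(y^2/m)\big)\qquad(y\ge1).
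\]
Put $\varpi_j=e^{-1}/j!$, and for $w\ge0$ put $\eta_w=\sum_{y\ge1}y\varpi_{w+y+1}\asymp\varpi_{w+2}$. Given that $\beta(i)=H-w$, the probability that $[i,i+m]$ is an arch is
\begin{equation}\label{kappa}
\kappa_w(m)=\sum_{y\ge1}\varpi_{w+y+1}q_y(m-1)=\frac{\eta_w}{\sqrt{2\pi}}m^{-3/2}\big(1+O(1/m)\big),
\end{equation}
uniformly in $w$. For a walk $Y_m$ with steps $1-\Pois(1)$, the ballot theorem and Stirling's formula give
\begin{equation}\label{rm}
r_m:=\E\,Y_m1(Y_1,\dots,Y_m>0)=\frac1m\sum_{y>0}y^2\,\Pp(Y_m=y)=\frac12+O(m^{-1/2}).
\end{equation}

\subsection{Convergence of the measures}
For $\phi:[0,\infty)\to\mathbb C$ with $\phi(0)=0$, let $\|\phi\|$ be the least constant such that $|\phi(y)-\phi(y')|\le\|\phi\||y-y'|^c$. For $v\in\xi+\Z$ with $H/2\le v\le2H$, define
\[
\mathcal A_i(\phi)=\E\,W(\sigma_i)\phi(\varrho_i)\eta_{H-\beta(i)}1_{\beta(i)\le H},\qquad
\mathcal B_j^v(\phi)=\E\,\phi(\tau_{\xi+j})1_{\beta'(\xi+j)=v}.
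\]

\begin{lemma}\label{exit}
Suppose that $\|\phi\|\le1$, $0\le i\le e^{\sqrt M}$ and $4\le t,u\le e^{\sqrt M}$. Then
\begin{gather}
\mathcal A_i(\phi),\ \mathcal B_i^v(\phi)\ll M^{O(1)}(1+i)^{-3/2},\label{ab}\\
U_t(\phi)=\sum_{i<t}\mathcal A_i(\phi)+O(M^{O(1)}t^{-1/2}),\label{Ut}\\
V_u(\phi)=\frac12\sum_{j<\lfloor u-\xi\rfloor}\mathcal B_j^v(\phi)+O(M^{O(1)}u^{-1/2}).\label{Vu}
\end{gather}
\end{lemma}

\begin{proof}
Call the relevant counts \emph{regular} if they are all at most $M$ and the walk stays at least $-M$ at the endpoints of the blocks. By Lemma \ref{first}(3),(4) and the Poisson tail bound, irregular counts contribute negligibly to every expectation below. Given regular counts, $|\phi(\varrho)|$ and $|\phi(\tau)|$ have expectation $O(M^2)$. So \eqref{ab} follows from \eqref{rw2}.

For \eqref{Ut}, the bound \eqref{rw1} lets us replace $\beta(t)^+$ by $(\beta(t)-H)^+$. If $\beta(t)>H$, let $i<t$ be the last time with $\beta(i)\le H$. By Lemma \ref{freeze}(1),(2) and H\"older's inequality, we may replace $W(\sigma_t)\phi(\varrho_t)$ by $W(\sigma_i)\phi(\varrho_i)$ with negligible error. (If there is no leading point then both vanish.)

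The walk cannot jump downwards over $H$. So, conditionally on the first $i$ blocks and on $\beta(i)=H-w$, optional stopping gives
\[
\E\,(\beta(t)-H)1\big(\beta(s)>H\text{ for }i<s\le t\big)=\E(b_{i+1}-1-w)^+=\eta_w.
\]
Summing over $i$ gives \eqref{Ut}.

For \eqref{Vu}, put $t=\lfloor u-\xi\rfloor$ and count the blocks up to $\xi+t+1$ as relevant. By \eqref{rw1} we may replace $\beta'(u)^+$ by $(\beta'(\xi+t)-v)^+$. If this is positive, let $j<t$ be the last time with $\beta'(\xi+j)\le v$. The steps of $\beta'$ are at most $1$, so $\beta'(\xi+j)=v$.

Since $\tau_{\xi+t+1}\le\tau_u\le\tau_{\xi+j}$, Lemma \ref{freeze}(3) lets us replace $\tau_u$ by $\tau_{\xi+j}$. Hence
\[
V_u(\phi)=\sum_{j<t}\mathcal B_j^v(\phi)r_{t-j}+O(M^{O(1)}u^{-1/2}).
\]
Now use \eqref{rm}, \eqref{ab} and the bound $\sum_{j<t}(1+j)^{-3/2}(t-j)^{-1/2}\ll t^{-1/2}$.
\end{proof}

\begin{proposition}\label{conv}
If $\|\phi\|\le1$ then the limits $U(\phi)=\lim_{t\to\infty}U_t(\phi)$ and $V(\phi)=\lim_{u\to\infty}V_u(\phi)$ exist and are $O(1)$. Moreover, for $t,u\ge4$,
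\[
U_t(\phi)-U(\phi)\ll(\log t)^{O(1)}t^{-1/2},\qquad V_u(\phi)-V(\phi)\ll(\log u)^{O(1)}u^{-1/2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{exit} with $M\asymp(\log t)^2$. It gives $U_{t'}(\phi)-U_t(\phi)\ll(\log t)^{O(1)}t^{-1/2}$ for $t\le t'\le2t$. Now sum over dyadic ranges. The argument for $V$ is the same.
\end{proof}

We have $\|\phi_\psi\|\ll\|\psi\|_\infty+\operatorname{Lip}(\psi)$, as one sees by treating the cases $y\le y'\le2y$ and $y'>2y$ separately. So $\psi\mapsto U(\phi_\psi)$ and $\psi\mapsto V(\phi_\psi)$ are positive functionals, given by measures $\mu$ and $\mu'$ on $\R/\Z$ of mass $O(1)$. This justifies \eqref{mudef} and \eqref{mupdef}.

\section{The leading term}

\begin{proposition}\label{lead}
Let $\mu$ and $\mu'$ be the measures associated with $x$, $W$ and $h$. Then
\[
\Phi=(2/\pi)^{1/2}e^{c\gamma}T^{-3/2}\Big(g*\mu*\mu'(\log_2K)+O\big((\log T)^{O(1)}T^{-1/2}\big)\Big).
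\]
\end{proposition}

\begin{proof}
Take $M\asymp(\log N)^2$. Put $t_1=\lfloor N/2\rfloor-H$ and $t_2=\lceil N/2\rceil-H$. We may restrict to good paths with $|D|\le M/2$.

Apply \eqref{rw2} before and after a time $t\in[t_1,N-t_2]$. We find that the good paths with $\beta(t)\le H$ for some such $t$ have probability $O(M^{O(1)}N^{-3})$. By \eqref{psibound} they may be discarded. Each remaining path has a unique arch $[i,N-j]$ with $i<t_1$ and $j<t_2$. This arch is long, and $\beta'(\xi+j)=H-D$. Proposition \ref{paradigm} gives
\begin{multline}\label{sum}
\Phi=\sum_{|D|\le M/2}\sum_{i<t_1}\sum_{j<t_2}\E\,\kappa_{H-\beta(i)}(N-i-j)W(\sigma_i)\Lambda_D(\varrho_i\tau_{\xi+j})1_{\beta(i)\le H}1_{\beta'(\xi+j)=H-D}\\+O(M^{O(1)}N^{-3}),
\end{multline}
where $D$ runs over $\Z-\xi$ and the upper and lower processes are independent.

In \eqref{sum} we have put back the paths which are not good. Such a path has a count exceeding $M$, or has $\beta<-M$ before the arch, or has $\beta'<-M/2$ after it. Since $\Lambda_D(y)\ll y^c$, these paths contribute negligibly by Lemma \ref{first}(3),(4).

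We next use \eqref{kappa} to replace $\kappa_w(N-i-j)$ by $(2\pi)^{-1/2}\eta_wN^{-3/2}$. By \eqref{ab}, the terms with $i+j\le3N/4$ give an error
\[
\ll M^{O(1)}N^{-5/2}\sum_{i,j\le N}\frac{1+i+j}{(1+i)^{3/2}(1+j)^{3/2}}\ll M^{O(1)}N^{-2}.
\]
In the remaining terms $i,j\gg N$, and the error is $\ll M^{O(1)}N^{-3}\sum_{m\le N}m^{-1/2}$, which is smaller.

Regard $\mathcal A=\sum_{i<t_1}\mathcal A_i$, $\mathcal B^v=\sum_{j<t_2}\mathcal B^v_j$, $U_{t_1}$ and $V_{\xi+t_2}$ as measures on $(0,\infty)$. We have shown that
\[
\Phi=\frac{N^{-3/2}}{\sqrt{2\pi}}\sum_{|D|\le M/2}\iint\Lambda_D(yy')\,d\mathcal A(y)\,d\mathcal B^{H-D}(y')+O(M^{O(1)}N^{-2}).
\]
The function $y\mapsto\Lambda_D(yy')$ has norm $O(y'^c)$, and similarly with the variables exchanged. Each of the four measures gives $y^c$ an integral $O(M^{O(1)})$. By Lemma \ref{exit} we may therefore replace $\mathcal A$ by $U_{t_1}$, and then $\mathcal B^{H-D}$ by $2V_{\xi+t_2}$.

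Now $\Lambda_D(y)\ll2^{-\Omega(|D|)}(1+y)$. By Lemma \ref{first}(2), the integral of $1+yy'$ against $U_{t_1}\otimes V_{\xi+t_2}$ is $O(N^{O(1)})$. So we may extend the sum to all $D\in\Z-\xi$. Since $e^\gamma2^D$ then runs over the numbers $2^m/K$ with $m\in\Z$,
\[
\sum_D\Lambda_D(y)=e^{c\gamma}y^cg(\log_2K-\log_2y).
\]
Finally, $g$ is smooth. Proposition \ref{conv} lets us replace $U_{t_1}$ by $U$ and then $V_{\xi+t_2}$ by $V$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unif} and Corollary \ref{cor}]
The asymptotic formula follows from Propositions \ref{change} and \ref{lead}, because $h=n-2k$, $T=\log_2k+O(1)$ and $c-\delta=\frac1{\log2}-1$. The same argument gives the formula for $p(k)$ with $f_{0,\infty}$. Comparing with \eqref{gs} and using continuity, we get $f_{0,\infty}=f$.

Fix $t$ and a Lipschitz function $\psi$. Then $U_t(\phi_\psi)$ is continuous in $\alpha\in[0,\frac12]$ by dominated convergence, since nonempty subset sums of $\Pi_t$ have no atoms. Likewise, for fixed $u$, $V_u(\phi_\psi)$ tends to its value at $h=\infty$ as $h\to\infty$. The convergence in Proposition \ref{conv} is uniform in $\alpha$ and $h$. Hence $\mu_\alpha$ is weakly continuous in $\alpha$, and $\mu_h'\to\mu_\infty'$ weakly. As $g$ is smooth, $f_{\alpha,h}\to f_{\alpha_0,\infty}$ uniformly when $\alpha\to\alpha_0$ and $h\to\infty$.

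For any multiset, the value of $\tau$ with parameter $h$ lies between its value with parameter $\infty$ and half that value. So the masses of all the $\mu'_h$ are comparable. By \eqref{efg} and the asymptotic formula, these masses are $\gg1$, and the mass of $\mu_\alpha$ is $\gg1$ for rational $\alpha>0$. By continuity the latter holds for all $\alpha$. Since $g>0$, we get $f_{\alpha,h}\asymp1$.

When $h=0$, the statistic $\tau$ is exactly half its value for $h=\infty$. Halving does not change $\log_2\tau$ modulo $1$, so
\[
\mu'_0=2^{-c}\mu'_\infty=(\log2)\mu'_\infty.
\]
Thus $f_{1/2,0}=(\log2)f_{1/2,\infty}$. Both parts of the corollary now follow, on taking $\alpha_0=0$ and $\alpha_0=\frac12$.
\end{proof}

\section{The complete expansion}

\begin{proposition}\label{expand}
Let $\eps>0$, let $W$ be a weight, and suppose that $x=1$ or $1+\eps\le x\le\infty$. There are continuous functions $\varphi_j$ on $\R/\Z$, depending on $x$ and $W$, such that $\varphi_j\ll_{j,\eps}1$ and, for every $J\ge1$,
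\[
\Phi=\sum_{j<J}\varphi_j(\log_2K)(\log K)^{-3/2-j}+O_{J,\eps}\big((\log K)^{-3/2-J}\big).
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $J$ and $\eps$. We fix $x$, $W$ and $\xi$, and let $N$ vary, so that $K=e^{-\gamma}2^{N+\xi}$. For a path of any length, $\Psi$ is computed using the corresponding $K$. In Steps 1--3 we suppose that $H^{20}\le N\le e^{\sqrt M}$.

\medskip
\emph{Step 1: shortening the arches.} Consider the main term in Proposition \ref{paradigm}. If $x=1$ then $h=0$. If $x\ge1+\eps$ then $h\gg\eps K$, whereas $\sigma(\Xi_u)\ll M2^{-H}K$; so $\tau_u$ takes its value for $h=\infty$. In either case the main term depends only on $x$, $W$, $\xi$ and the counts before and after the arch.

The \emph{standard arch} of depth $w$ has length $H$ and counts $w+2,1,\dots,1,0$. Replace one long arch of a good path by the standard arch of the same depth. The new path is good and has the same $D$. Applying Proposition \ref{paradigm} to both paths shows that $\Psi$ changes by $O(e^{-\Omega(M^2)})$.

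The \emph{reduction} of a path is obtained by doing this to every long arch. There are at most $N$ of them, so a good path $\bb$ with reduction $\rr$ satisfies
\[
\Psi(\bb)=\Psi(\rr)+O(e^{-\Omega(M^2)}).
\]

Call a time $t$ \emph{low} if $\beta(t)\le H$. From any point of $[-M,H]$, the walk falls below $-M$ within $H^2$ steps with probability $\gg1$, by the central limit theorem. So the good paths with more than $H^3$ low times have probability $e^{-\Omega(H)}$. Every other good path of length $N$ has a long arch, since $N>H^4$.

Let $\mathcal R$ be the finite set of good paths which have at most $H^3$ low times, have at least one long arch, and have all their long arches standard. These paths have length at most $H^4$. For $\rr\in\mathcal R$, let $\Psi^*(\rr)$ be the main term in Proposition \ref{paradigm} for its first long arch. Then $\Psi^*(\rr)\ll M^2$. Also $\Psi^*(\rr)$ is continuous in $\xi$, because the law of the lower points given the counts varies continuously in total variation.

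A path whose reduction lies in $\mathcal R$ is good unless one of its counts exceeds $M$, and that has negligible probability. Therefore
\begin{equation}\label{red}
\Phi=\sum_{\rr\in\mathcal R}\Psi^*(\rr)\,\Pp(\bb\text{ has reduction }\rr)+O(e^{-\Omega(M)}).
\end{equation}

\medskip
\emph{Step 2: the generating function.} Put $z=\zeta e^{1-\zeta}$. By Lagrange inversion, $\zeta^y=\sum_mq_y(m)z^m$ for small $\zeta$. So $\sum_{m\ge H}\kappa_w(m)z^m$ extends to the entire function
\[
\mathcal K_w(\zeta)=z\sum_{y\ge1}\varpi_{w+y+1}\zeta^y-\sum_{m<H}\kappa_w(m)z^m.
\]
At $\zeta=1$ we have $\mathcal K_w(1)=\sum_{m\ge H}\kappa_w(m)\gg H^{-1/2}\varpi_{w+2}$, by \eqref{kappa}.

Suppose that $\rr\in\mathcal R$ has long arches of depths $w_1,w_2,\dots$, and that $\beta$ makes $n_0$ steps outside them. Let $P^\circ(\rr)$ be the product of the Poisson probabilities of the counts outside these arches, including the final count. Define
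\[
G(\zeta)=\sum_{\rr\in\mathcal R}\Psi^*(\rr)P^\circ(\rr)z^{n_0}\prod_j\mathcal K_{w_j}(\zeta).
\]
This function does not depend on $N$. The sum in \eqref{red} is the coefficient of $z^N$ in $G$, which we write $[z^N]G$.

Run the walk for ever, and choose the final count independently. Then $P^\circ(\rr)\prod_j\mathcal K_{w_j}(1)$ is the probability that the reduced walk begins as $\rr$ does and has the same final count. These events are disjoint for different $\rr$ of the same length. Hence
\[
\sum_{\rr\in\mathcal R}P^\circ(\rr)\prod_j\mathcal K_{w_j}(1)\le H^4.
\]

If $|\zeta-1|\le H^{-7}$ then $z=1+O(H^{-14})$ and
\[
\mathcal K_w(\zeta)=\mathcal K_w(1)+O(H^{-7}\varpi_{w+2})=\mathcal K_w(1)\big(1+O(H^{-6})\big).
\]
If $|\zeta|=1$ then $|z|\le e^2$ and $|\mathcal K_w(\zeta)|\le e^{3H}\mathcal K_w(1)$. There are at most $H^3$ arches, and $n_0\le H^4$. We conclude that
\begin{equation}\label{G}
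G(\zeta)\ll M^{O(1)}\quad(|\zeta-1|\le H^{-7}),\qquad G(\zeta)\ll e^{O(H^4)}\quad(|\zeta|=1).
\end{equation}

\medskip
\emph{Step 3: extracting the coefficient.} We have $dz/z=(1-\zeta)\,d\zeta/\zeta$. Change variables in Cauchy's formula and move the contour to $\zeta=e^{i\vartheta}$. This gives
\[
[z^N]G=\frac1{2\pi}\int_{-\pi}^{\pi}G(\zeta)z^{-N}(1-\zeta)\,d\vartheta,
\]
and the same formula holds for any polynomial in $\zeta$. On this contour $|z|=e^{1-\cos\vartheta}\ge e^{\vartheta^2/5}$.

Let $\sum_{j\le2J}G_j(\zeta-1)^j$ be the Taylor polynomial of $G$ at $1$. By \eqref{G}, its coefficients are $O(M^{O(1)})$, and the remainder is $O(M^{O(1)}|\vartheta|^{2J+1})$ for $|\vartheta|\le H^{-7}/2$. This part of the remainder contributes $O(M^{O(1)}N^{-3/2-J})$ to the integral. The rest of the circle contributes at most $\exp(O(H^4)-\Omega(NH^{-14}))$, which is negligible since $N\ge H^{20}$.

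The coefficient $[z^N](\zeta-1)^j$ is a fixed linear combination of $q_1(N),\dots,q_j(N)$. By Stirling's series, each of these has a complete expansion in $N^{-3/2},N^{-5/2},\dots$. Hence
\begin{equation}\label{trunc}
\Phi=\sum_{j<J}\varphi_{j,M}(\xi)N^{-3/2-j}+O(M^{O(1)}N^{-3/2-J}),
\end{equation}
where $\varphi_{j,M}\ll M^{O(1)}$ is continuous in $\xi$ and independent of $N$.

\medskip
\emph{Step 4: removing $M$.} For large $s$, formula \eqref{trunc} holds with $M=s^2$ throughout $2^{s-2}\le N\le2^s$. Compare the formulas for $s$ and $s+1$ at $J$ well-spaced integers $N\in[2^{s-1},2^s]$. Polynomial interpolation in $2^s/N$ gives
\[
\varphi_{j,(s+1)^2}(\xi)-\varphi_{j,s^2}(\xi)\ll s^{O(1)}2^{-s(J-j)}\qquad(j<J).
\]
So $\varphi_{j,s^2}$ converges uniformly to a continuous limit, which is $O(1)$, and the same bound holds for its distance from the limit. We may therefore substitute the limits in \eqref{trunc}, with error $O((\log N)^{O(1)}N^{-3/2-J})$. By uniqueness of asymptotic expansions the limits do not depend on $J$. Using one further term removes the power of $\log N$.

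Finally, re-expand in powers of $\log K=(N+\xi)\log2-\gamma$. The new coefficients are again continuous functions of $\xi\in[1,3]$. The pairs $(N,\xi+1)$ and $(N+1,\xi)$ give the same $K$, so by uniqueness the coefficients at $\xi$ and $\xi+1$ agree. They are thus continuous periodic functions of $\log_2K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Combine Propositions \ref{change} and \ref{expand}. We have $x=\infty$ for $p(k)$ and $x=1$ for $i(2k,k)$. If $k\le(\frac12-\eps)n$ then $x=n/k-1\ge1+\eps$, and both $x$ and $W_{k/n}$ depend only on $k/n$. The identity $f_0=f$ follows from \eqref{gs} and continuity.
\end{proof}

\section{Oscillation for Ewens permutations}

\begin{proof}[Proof of Theorem \ref{thm-ewens}]
Take $x=h=\infty$ and $W=1$. The expansion follows from Propositions \ref{change} and \ref{expand}. By Proposition \ref{lead}, its leading coefficient is the smooth function
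\[
f^{(\theta)}=(2/\pi)^{1/2}(\log2)^{3/2}e^{\gamma(\frac1{\log2}-\theta)}\,g*\mu*\mu',
\]
where $g$, $\mu$ and $\mu'$ are formed with $c=-\log_2(\theta\log2)$.

The functionals $U_t$ and $V_u$ do not depend on $\theta$, and $U_t(y^s)$ and $V_u(y^s)$ are holomorphic in the strip $0<\operatorname{Re}s<1$. Apply Proposition \ref{conv} with exponent $\operatorname{Re}s$. It shows that they converge locally uniformly in the strip. Hence
\[
\mathcal Z(s)=U(y^s)V(y^s)
\]
is holomorphic there.

By Theorem \ref{thm-unif}, $\mathcal Z(s_1)>0$ for $s_1=-\log_2\log2$. For any other real $s\in(0,1)$, the point $s_1$ is a proper convex combination of $s$ and some $s'\in(0,1)$. H\"older's inequality then shows that $\mathcal Z(s)>0$. So $\mu$ and $\mu'$ are nonzero for every $\theta$, and $f^{(\theta)}>0$.

Unfolding the sum in \eqref{gdef}, as in \cite[Section 10]{GS}, gives
\[
\hat g(1)=\frac1{\log2}\int_0^\infty y^{-c+2\pi i/\log2-1}(1-e^{-y})\,dy=-\frac1{\log2}\Gamma\Big(-c+\frac{2\pi i}{\log2}\Big)\ne0.
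\]
Also $\hat\mu(1)\hat\mu'(1)=\mathcal Z(c-2\pi i/\log2)$. If $f^{(\theta)}$ is constant, then $c-2\pi i/\log2$ is therefore a zero of $\mathcal Z$. Since $\mathcal Z$ is not identically zero, its zeros have no accumulation point in the strip. This completes the proof.
\end{proof}

\end{document}
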